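# Free field boundary states for discrete $K$-matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give closed free field formulae for boundary states of half-infinite vertex models with weight-preserving $K$-matrices. The construction applies to all simply-laced and all twisted quantum affine algebras, and to $B_n^{(1)}$. It includes the discrete series of diagonal $K$-matrices of types $A_{2n}^{(2)}$, $A_{2n-1}^{(2)}$, $B_n^{(1)}$ and $D_n^{(1)}$ in every rank. For each nontrivial diagonal $K$-matrix of type $A_{2n}^{(2)}$ we find a second boundary state, whose energy has strictly smaller real part. In particular, the vector previously proposed as the ground state of the Izergin–Korepin model with such a $K$-matrix is an excited state.

## 1. Introduction

In the free field approach to solvable lattice models [1], a half-infinite spin chain is replaced by a Fock space. A model with a boundary is specified by an $R$-matrix and a $K$-matrix [2]. The eigenvectors of its transfer matrix are built from one vector, the boundary state [3]. Our aim is a closed formula for this vector.

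The diagonal $K$-matrices of type $A_n^{(1)}$ have a continuous parameter, and their boundary states were found in [3, 4]. Other classical types have isolated diagonal $K$-matrices [5, 6, 7]. The Izergin–Korepin model, of type $A_2^{(2)}$, has three. Yang and Zhang [8] treated the identity, and Kojima [9] treated the other two. Kojima expected free fields to work for all discrete $K$-matrices. To our knowledge, $A_2^{(2)}$ has remained the only example.

We prove two results.

1. Theorem 3.1 gives one Gaussian formula for boundary states in every affine type except $C_n^{(1)}$, $F_4^{(1)}$ and $G_2^{(1)}$. It covers all the vertex-model $K$-matrices of [5] in types $B_n^{(1)}$, $D_n^{(1)}$ and $A_n^{(2)}$, the larger series (2.2) below, and five exceptional types.
2. Theorem 3.5 gives a second boundary state in type $A_{2n}^{(2)}$, computes its eigenvalue, and shows that it lies below the first for all $0<q<1$. For $n=1$ it lies below the state of [9].

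We do not prove that the second state has the least possible energy. As in [3, 9], the identification of the spin chain with a highest weight module is a physical hypothesis, and our theorems are statements about that module.

The proof in [9] symmetrizes one contour integral for each component of the vertex operator. We instead start from the simplest boundary state and multiply it by an exponential of creation operators. The discrete parameters are those for which $e_0$ then kills the state.

Several ingredients come from earlier work. The exponential is a product of the series of Frenkel and Hernandez [10, 11]. The finite quantum group symmetry of the diagonal $K$-matrices is studied in [12]. For the general $K$-matrix we use coideal generators of the form in [13] and the intertwiner method of [14, 15]. Baseilhac and Belliard [16] used coideals to study XXZ boundary states.

Section 2 describes the models. Section 3 formulates the problem in the Fock space and proves the theorems.

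## 2. Boundary vertex models

This section fixes the algebra, the $K$-matrices and the eigenvalue problem.

### 2.1 Quantum affine algebra

Fix $0<q<1$ and one of the types
$$A_n^{(1)},\ B_n^{(1)},\ D_n^{(1)},\ E_{6,7,8}^{(1)},\ A_{2n}^{(2)},\ A_{2n-1}^{(2)},\ D_{n+1}^{(2)},\ E_6^{(2)},\ D_4^{(3)}.$$
The nodes are $0,\dots,n$. The nodes $1,\dots,n$ define a simple Lie algebra $\mathfrak g$, and $\alpha_0=\delta-\theta$ with $\theta=\sum_{i\ge1}\theta_i\alpha_i$. We put $\theta_0=1$.

For $B_n^{(1)}$ and $A_{2n}^{(2)}$ we take $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ and $\alpha_n=\varepsilon_n$, with orthonormal $\varepsilon_i$. Then $\theta$ is $\varepsilon_1+\varepsilon_2$ and $2\varepsilon_1$ respectively. In the other types $\theta$ is the highest short root and $(\theta,\theta)=2$. In simply-laced types all roots count as short.

Define $\rho$ and $d_i$ by
$$(\rho,\alpha_i)=\tfrac12(\alpha_i,\alpha_i),\qquad d_i=\max\{1,\tfrac12(\alpha_i,\alpha_i)\}.$$
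"Weight" means $\mathfrak g$-weight. Let $V(\theta)$ be the irreducible $U_q(\mathfrak g)$-module with highest weight $\theta$. Its nonzero weights have multiplicity one. Let $\Pi$ be the set of those that are sums of simple roots.

The quantum affine algebra $U$ has generators $e_i,f_i,t_i^{\pm1}$, with $t_ie_jt_i^{-1}=q^{(\alpha_i,\alpha_j)}e_j$ and
$$\Delta e_i=e_i\otimes1+t_i\otimes e_i,\qquad \Delta f_i=f_i\otimes t_i^{-1}+1\otimes f_i .$$
The subalgebras $U^+,U^-,U^0$ are generated by the $e_i$, the $f_i$ and the $t_i^{\pm1}$. We write $S$ for the antipode, $[a,b]_v=ab-vba$, and $(z;p)_\infty=\prod_{m\ge0}(1-p^mz)$.

### 2.2 $R$-matrix and $K$-matrix

In the classical types let $V$ be the vector representation. For $E_6^{(1)},E_7^{(1)},E_8^{(1)},E_6^{(2)},D_4^{(3)}$ let $V$ be a fundamental module of dimension $27,56,249,27,8$. Over $U_q(\mathfrak g)$, the module $V$ is either irreducible or $V(\theta)\oplus\mathbb C$. Its lowest weight $-\varpi$ satisfies $(\varpi,\alpha_i)=d_k\delta_{ik}$ for one node $k$. On the evaluation module $V_z$ the actions of $e_0$ and $f_0$ are multiplied by $z$ and $z^{-1}$.

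We use two known facts.

**(I)** A finite-dimensional irreducible $U$-module stays irreducible over $U^0U^+$ and over $U^0U^-$ [17]. The module $V_{z_1}\otimes V_{z_2}$ is irreducible for generic $z_1/z_2$ [18].

Let $PR(z_1/z_2):V_{z_1}\otimes V_{z_2}\to V_{z_2}\otimes V_{z_1}$ be the intertwiner, where $P$ is the flip. A $K$-matrix is a solution of
$$K_2(z_2)R_{21}(z_1z_2)K_1(z_1)R_{12}(z_1/z_2)=R_{21}(z_1/z_2)K_1(z_1)R_{12}(z_1z_2)K_2(z_2).\tag{2.1}$$
In a basis ordered by decreasing weight, the discrete series of diagonal solutions are
$$\bar K_{p,s}(z)=\operatorname{diag}\Big(\underbrace{z^2,\dots,z^2}_{p},\ \frac{1-sq^{-p}z}{1-sq^{-p}z^{-1}},\dots,\frac{1-sq^{-p}z}{1-sq^{-p}z^{-1}},\ \underbrace{1,\dots,1}_{p}\Big).\tag{2.2}$$

| type | range of $p$ | $s^2$ |
|---|---|---|
| $A_{2n}^{(2)}$ | $1\le p\le n$ | $-q^{2n-2p-1}$ |
| $A_{2n-1}^{(2)}$ | $2\le p\le n-1$ | $-q^{2n-2p+2}$ |
| $B_n^{(1)}$ | $2\le p\le n$ | $q^{2n-2p+1}$ |
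| $D_n^{(1)}$ | $2\le p\le n-2$ | $q^{2n-2p}$ |

For $A_{2n-1}^{(2)}$ and $D_n^{(1)}$ we also allow $p=n$, where the middle block is empty. Up to $q\to q^{-1}$ and the order of the basis, these solutions appear in [5] for $p=n$ and in [6, 7] for general $p$. For $A_{2n}^{(2)}$, they and the identity make up the $2n+1$ diagonal solutions listed in [6].

### 2.3 Physical picture

A half-infinite row of $R$-matrices defines an operator $\Phi(z)$ on the spin chain, and a row in the opposite direction defines $\Phi^*(z)$. Joining the two rows at the boundary gives the transfer matrix
$$T(z)=g\sum_{j,l}\Phi^*_j(z^{-1})K(z)_j^l\,\Phi_l(z).$$
The constant $g$ is fixed by the inversion relation $g\,\Phi_j(z)\Phi_l^*(z)=\delta_{jl}$. As in [9], the Hamiltonian is $-T'(1)$, up to a positive factor and an additive constant.

The inversion relation turns the equation $T(z)|B\rangle=\mathcal T(z)|B\rangle$ into
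$$K(z)\Phi(z)|B\rangle=\mathcal T(z)\,\Phi(z^{-1})|B\rangle.\tag{2.3}$$
Following [3, 9], we solve the eigenvalue problem in this form.

## 3. Free field realization

We first give (2.3) a precise meaning and then construct its solutions.

### 3.1 Mathematical picture

The chain is identified with the level one module $V(\Lambda)$, where $\Lambda=\Lambda_n$ for $A_{2n}^{(2)}$ and $\Lambda=\Lambda_0$ otherwise. We grade modules by the number of $f_0$'s and allow infinite sums of homogeneous vectors.

The row $\Phi(z)$ is identified with the nonzero intertwiner $V(\Lambda)\to V(\Lambda')\otimes V_z$, for a suitable level one weight $\Lambda'$ [19]. It is normalized so that its coefficient of $z^m$ raises the degree by $m$. Each coefficient of $\Phi(z)|B\rangle$ then lies in $\mathbb C((z^{-1}))$.

For $\xi\in V^*$ put $\Phi_\xi=(1\otimes\xi)\Phi$. Write $\xi x$ for the composition of $\xi$ with the action of $x\in U$ on $V_z$. The intertwining relations are
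$$\Phi_{\xi f_i}=\Phi_\xi f_i-f_i\Phi_{\xi t_i^{-1}},\qquad t_i\Phi_{\xi e_i}=\Phi_\xi e_i-e_i\Phi_\xi.\tag{3.1}$$

**Definition.** A nonzero vector $|B\rangle$ is a *boundary state* for a rational matrix $\bar K(z)$ if there is a nonzero $\chi(z)\in\mathbb C((z^{-1}))$ such that $\Psi(z)=\chi(z)^{-1}\Phi(z)|B\rangle$ has rational coefficients and
$$\bar K(z)\Psi(z)=\Psi(z^{-1}).\tag{3.2}$$

This is (2.3) with $\mathcal T=1$ and $K(z)=\bar K(z)\chi(z^{-1})/\chi(z)$. We call a vector *symmetric* if its coefficients are rational and invariant under $z\to z^{-1}$.

### 3.2 Currents and vertex operator

We recall the level one realizations [20–23] with rescaled bosons. For $1\le i\le n$ and $m\in d_i\mathbb Z\setminus\{0\}$, take $h_{i,m}$ with
$$[h_{i,m},h_{j,l}]=\delta_{m+l,0}\,m\,q^{|m|}C_{ij}(m),$$
$$C_{ii}(m)=d_i(q^m+q^{-m}),\qquad C_{ij}(m)=(\alpha_i,\alpha_j)\quad(i\ne j).$$
There are two exceptions: $C_{nn}(m)=q^m+q^{-m}-(-1)^m$ for $A_{2n}^{(2)}$, and $C_{nn}(m)=1$ for $B_n^{(1)}$.

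Throughout, terms carrying indices $i,m$ with $d_i\nmid m$ are omitted. The matrix $C(m)$ is positive definite. Let $\tilde C(m)$ be its inverse and put
$$h^*_{i,m}=q^{-|m|}\sum_j\tilde C_{ij}(m)h_{j,m}.$$

The Fock space is generated by the $h_{i,-m}$, $m>0$, from vectors $|\nu\rangle$, where $\nu$ runs over a coset of the root lattice. We have $\partial_\alpha|\nu\rangle=(\alpha,\nu)|\nu\rangle$. The shift operators $e^{\alpha_i}$ anticommute for adjacent nodes and commute otherwise. Up to constant factors, the Drinfeld currents $x_i^\pm(w)=\sum_m x^\pm_{i,m}w^{-m}$ are
$$x_i^\pm(w)=\exp\Big(\pm\sum_{m>0}\frac{q_\pm^m}{m}h_{i,-m}w^m\Big)\exp\Big(\mp\sum_{m>0}\frac{q_\pm^m}{m}h_{i,m}w^{-m}\Big)e^{\pm\alpha_i}w^{\pm\partial_{\alpha_i}+(\alpha_i,\alpha_i)/2},$$
where $q_+=q^{-1}$ and $q_-=1$.

For $B_n^{(1)}$, the currents $x_n^\pm(w)$ carry an additional fermion $\psi(w)=\sum_{m\in\mathbb Z+1/2}\psi_mw^{-m}$, with $\{\psi_m,\psi_l\}=\delta_{m+l,0}(q^m+q^{-m})$.

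We abbreviate $x_{i,m}=x^-_{i,m}$. The following properties of the Drinfeld realization are used as identities of operators on the Fock space [23–27].

**(D1)** We have $e_i=x^+_{i,0}$ and $f_i=x_{i,0}$. For $m>0$ we have $x_{i,m}\in U^0U^+$, $x^\pm_{i,-m}\in U^0U^-$ and $h_{i,-m}\in U^-$.

**(D2)** Currents at distinct non-adjacent nodes commute. If $(\alpha_i,\alpha_j)=-d<0$, then
$$[x_{i,m},x_{j,l+d}]_{q^{-d}}=q^{-d}[x_{i,m+d},x_{j,l}]_{q^d}.$$

**(D3)** Call $i_1,\dots,i_L$ a *chain* if each $\gamma_a=\alpha_{i_1}+\dots+\alpha_{i_a}$ lies in $\Pi$ and $\gamma_L=\theta$. Put $v_a=q^{(\alpha_{i_a},\gamma_{a-1})}$. Then
$$E=[f_{i_L},\cdots[f_{i_3},[f_{i_2},x_{i_1,1}]_{v_2}]_{v_3}\cdots]_{v_L}$$
is a nonzero multiple of $e_0\prod_{i\ge1}t_i^{\theta_i}$.

The choice of chain in (D3) does not matter. Up to Cartan factors, the brackets are an adjoint action of the $f_j$, and $x_{i,1}t_i^{-1}$ lies in the copy of $V(\theta)$ generated by $e_0$ under that action.

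We also use the elementary identity
$$[a,[b,c]_u]_v=[[a,b]_v,c]_u\qquad\text{if }ac=ca.\tag{3.3}$$

Let $\Phi_-=\Phi_{\xi_-}$ be the component along the lowest weight vector of $V$. After a rescaling of $z$, it is
$$\Phi_-(z)=\exp\Big(d_k\sum_{m>0}\frac{q^m}{m}h^*_{k,-m}z^m\Big)\exp\Big(-d_k\sum_{m>0}\frac{q^m}{m}h^*_{k,m}z^{-m}\Big)\,\tau\,z^{\partial_\varpi+c_0}.\tag{3.4}$$
Here $c_0$ is a constant. The operator $\tau$ shifts the weight by $\varpi$, anticommutes with $e^{\alpha_k}$, and commutes with the other $e^{\alpha_i}$.

Formula (3.4) is given in [23] for the classical types and $D_4^{(3)}$, and the same derivation applies to the $E$ types. The coproduct of $h_{i,m}$ is primitive, up to central factors and terms that raise the weight in $V$ [26]. This gives $[h_{i,m},\Phi_-(z)]=\delta_{ik}d_kq^{|m|}z^m\Phi_-(z)$, which fixes the exponentials. The relations $[e_i,\Phi_-(z)]=0$ for $i\ge1$ fix the remaining factor.

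By (3.4), $\Phi_-$ commutes with $x_{i,m}$ for $i\ne k$. If $d_k=1$, then
$$z[\Phi_-(z),x_{k,m}]_q=q[\Phi_-(z),x_{k,m+1}]_{q^{-1}}.\tag{3.5}$$

### 3.3 Boundary state

Let $r=(r_1,\dots,r_n)$, where $r_i(u)=\sum_l r_{i,l}u^l$ is a power series in $u^{d_i}$ with constant term $1$. Define
$$F(r)=\sum_{m>0}\sum_{i=1}^n\frac1m\Big(D_{i,m}-\frac12h_{i,-m}\Big)h^*_{i,-m},\tag{3.6}$$
$$\sum_{m>0}\frac{D_{i,m}}{m}u^m=\log\big(g_i(u)r_i(u)\big)+\sum_{m>0}\frac{q^mC_{ii}(m)}{2m}u^{2m}.\tag{3.7}$$
Here $g_i(u)=1-u^{2d_i}$, except that $g_n(u)=(qu^2;q^4)_\infty/(q^3u^2;q^4)_\infty$ for $B_n^{(1)}$.

Put $\mu=-\frac12(\varepsilon_1+\dots+\varepsilon_n)$ for $A_{2n}^{(2)}$, and $\mu=0$ otherwise. Outside type $B_n^{(1)}$, put $|\Omega\rangle=|\mu\rangle$.

For $B_n^{(1)}$ let $\omega(w)=w^{1/2}g_n(w^{-1})$. For each half-odd integer $m>0$, triangularity gives a unique Laurent polynomial $a_m(w)=a_m(w^{-1})$ with
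$$a_m(w)\omega(w)=w^m+\sum_{l>0}A_{ml}w^{-l}.$$
In this type put
$$|\Omega\rangle=\exp\Big(-\frac12\sum_{m,l>0}\frac{A_{ml}}{q^m+q^{-m}}\psi_{-m}\psi_{-l}\Big)|0\rangle .$$

Now let the $r_i$ be polynomials of degrees $\lambda_i$, and let $\ell$ be the linear form with $\ell(\alpha_i)=\lambda_i$ for $1\le i\le n$. We call $r$ *admissible* if either $\ell(\theta)\le1$, or $\ell(\theta)=2$ and
$$\prod_{i=1}^n (r_{i,\lambda_i})^{\theta_i}=\kappa,\qquad \kappa:=\pm\,q^{(\rho,\beta)-(\beta,\beta)/2}.\tag{3.8}$$
Here $\beta\in\Pi$ has minimal height subject to $\ell(\beta)=2$. The sign is $(-1)^{\operatorname{ht}\beta-1}$ if some node has $\lambda_p=1$ and $\theta_p=2$, and it is $+$ otherwise.

**Theorem 3.1.** *For every admissible $r$, the vector*
$$|B\rangle_r=e^{F(r)}|\Omega\rangle$$
*is a boundary state for an invertible, weight-preserving solution $\bar K_r(z)$ of (2.1). The scalar factor is $\chi(z)=z^{(\varpi,\mu)+c_0}\varphi_r(z^{-1})$, where*
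$$\log\varphi_r(u)=-d_k\sum_{m>0}\sum_j\frac{\tilde C_{kj}(m)D_{j,m}}{m}u^m-\frac{d_k^2}{2}\sum_{m>0}\frac{q^m\tilde C_{kk}(m)}{m}u^{2m}.\tag{3.9}$$
*In particular:*

1. *If all $r_i=1$ and $V$ is irreducible over $U_q(\mathfrak g)$, then $\bar K_r=\mathrm{id}$.*
2. *Each matrix (2.2) equals $\bar K_r$ for $r_p=1-su$ and $r_i=1$ $(i\ne p)$. In the two additional cases with $p=n$, take instead $r_n=1+q^2u^2$ for $A_{2n-1}^{(2)}$ and $r_n=1+u^2$ for $D_n^{(1)}$.*

Every node with $\theta_p=2$ and $d_p=1$ thus gives two states, with $r_p=1-su$ and $s^2=\kappa$. In the exceptional types, (3.8) gives the following values. We use Bourbaki's numbering for $E_n^{(1)}$, and in the last two columns node $1$ is adjacent to node $0$.

| type | $E_6^{(1)}$ | $E_7^{(1)}$ | $E_8^{(1)}$ | $E_6^{(2)}$ | $D_4^{(3)}$ |
|---|---|---|---|---|---|
| $p$ | $2,3,5$ | $1,2,6$ | $1,8$ | $1$ | $1$ |
| $s^2$ | $q^{10},q^6,q^6$ | $q^{16},q^{10},q^8$ | $q^{16},q^{28}$ | $-q^{10}$ | $q^4$ |

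We prepare the proof with two formulae and three lemmas. For $m>0$ we have $[h_{i,m},F(r)]=D_{i,m}-h_{i,-m}$. Hence, for any coefficients $c_{i,m}$ and with sums over $m>0$,
$$e^{\sum c_{i,m}h_{i,m}/m}|B\rangle_r=\exp\Big(\sum\frac{c_{i,m}}{m}(D_{i,m}-h_{i,-m})-\sum\frac{q^m}{2m}c_{i,m}C_{ij}(m)c_{j,m}\Big)|B\rangle_r.\tag{3.10}$$

Write $|B\rangle_1$ for the state with all $r_i=1$, and put $\Gamma=e^{F(r)-F(1)}$. The exponent is linear in the creation operators. We have $|B\rangle_r=\Gamma|B\rangle_1$ and
$$\Gamma^{-1}x_i^-(w)\Gamma=r_i(w^{-1})\,x_i^-(w),\qquad \Gamma^{-1}x_i^+(w)\Gamma=r_i(q^{-1}w^{-1})^{-1}x_i^+(w).\tag{3.11}$$

**Lemma 3.2.** *For all $i$ and $m$ we have $(x_{i,m}+x_{i,-m})|B\rangle_1=0$. In particular, $f_1,\dots,f_n$ kill $|B\rangle_1$.*

*Proof.* For a purely bosonic current, (3.7) and (3.10) give
$$x_i^-(w)|B\rangle_1=(w^{d_i}-w^{-d_i})\exp\Big(-\sum_{m>0}\frac{h_{i,-m}}{m}(w^m+w^{-m})\Big)e^{-\alpha_i}|B\rangle_1,$$
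which is odd under $w\to w^{-1}$.

For the node $n$ of $B_n^{(1)}$, the prefactor is replaced by $\omega(w)\psi(w)$. Let $\psi[a]$ be the constant term of $a(w)\omega(w)\psi(w)$. It suffices to show that $\psi[a]|\Omega\rangle=0$ for Laurent polynomials with $a(w)=a(w^{-1})$.

We have $\omega(q^{1/2}w)\omega(q^{-1/2}w)=w-w^{-1}$. So $\{\psi[a],\psi[b]\}$ is the constant term of
$$(w-w^{-1})\big(a(q^{1/2}w)b(q^{-1/2}w)+a(q^{-1/2}w)b(q^{1/2}w)\big).$$
This vanishes when $a$ and $b$ are invariant under $w\to w^{-1}$. Apply it to $\psi[a_m]=\psi_m+\sum_lA_{ml}\psi_{-l}$. It shows that $A_{ml}/(q^m+q^{-m})$ is antisymmetric, and therefore $\psi[a_m]|\Omega\rangle=0$. The $a_m$ span the invariant Laurent polynomials. Q.E.D.

The next lemma is the source of the discrete parameters.

**Lemma 3.3.** *If $r$ is admissible and $\ell(\theta)=2$, then $e_0|B\rangle_r=0$.*

*Proof.* Take a chain with $\gamma_M=\beta$, to be specified below, and form $E$ as in (D3). By (3.11), conjugation by $\Gamma$ replaces $x_{i,m}$ with $\sum_lr_{i,l}x_{i,m-l}$. As $\ell(\theta)=2$, the sum of the modes in $E$ drops by at most two. Thus
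$$\Gamma^{-1}E\,\Gamma=E+[E,\Gamma_1]+\kappa E'.$$
Here $\Gamma_1$ is the degree one part of $\Gamma$, and $E'$ arises from $E$ by $x_{i,m}\mapsto x_{i,m-\lambda_i}$.

By (D1), $\Gamma_1$ lies in $U^-$ and is linear in $f_0$. So $[e_0,\Gamma_1]$ is a $U^0$-combination of monomials in $f_1,\dots,f_n$ of weight $-\theta$. Hence the middle term kills $|B\rangle_1$.

Put $|v\rangle=f_{i_L}\cdots f_{i_2}x_{i_1,-1}|B\rangle_1$. Lemma 3.2 gives $E|B\rangle_1=-|v\rangle$. It remains to prove
$$E'|B\rangle_1=\kappa^{-1}|v\rangle.\tag{3.12}$$
For $a>M$ we have $\lambda_{i_a}=0$, and on $|B\rangle_1$ the $a$-th bracket is left multiplication by $f_{i_a}$. So we need only compute the part $E'_\beta$ of $E'$ formed from $i_1,\dots,i_M$. Note that
$$v_2\cdots v_M=q^{(\beta,\beta)/2-(\rho,\beta)}.$$

• *Suppose that $\theta_i=1$ whenever $\lambda_i\ne0$.* If $\lambda_p=2$ and $d_p=1$, then $M=1$ and $E'_\beta=x_{p,-1}$, so (3.12) holds.

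Otherwise $i_1,\dots,i_M$ is a path in the Dynkin diagram with $(\alpha_{i_a},\alpha_{i_{a+1}})=-d$. Either $d=1$ and the path joins two nodes with $\lambda_i=1$, or $d=2$ and it runs from the nearest short node to a long node with $\lambda_i=2$. Put $u=q^{-d}$. Repeated use of (3.3) and (D2) moves the negative mode inwards:
$$\begin{aligned}E'_\beta&=[x_{i_M,-d},[f_{i_{M-1}},\cdots[f_{i_2},x_{i_1,d-1}]_u\cdots]_u]_u\\&=u^{M-1}[f_{i_M},\cdots[f_{i_2},x_{i_1,-1}]_{1/u}\cdots]_{1/u}.\end{aligned}$$
This gives (3.12).

• *Suppose that $\lambda_p=1$ and $\theta_p=2$.* By minimality, $\beta-\alpha_j$ is not a weight of $V(\theta)$ for $j\ne p$. So $i_M=p$. We claim that the chain can be chosen with $i_1=p$ and
$$f_pf_{i_2}\cdots f_{i_{M-1}}=f_pf_{i_{M-1}}\cdots f_{i_2}\quad\text{on the weight space }V(\theta)_{-\alpha_p}.\tag{3.13}$$

For $A_{2n}^{(2)}$ take $(i_2,\dots,i_{M-1})=(p+1,\dots,n,n,\dots,p+1)$, which is a palindrome. For $B_n^{(1)}$ append $p-1$ to this word; $f_{p-1}$ commutes with its other letters. In both cases (3.13) follows.

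In the remaining types, $\Pi$ consists of the positive roots of square length $2$. Let $\gamma\in\Pi\setminus\{\alpha_p\}$ have $\ell(\gamma)=1$. Since $(\gamma,\alpha_p)\le1$ and $(\gamma,\gamma)=2$, we have $(\gamma,\alpha_j)>0$ for some $j\ne p$. Then $\gamma-\alpha_j\in\Pi$. Descending in this way, we may start the chain at $p$.

Next, $(\beta,\alpha_p)\le1$, and $(\beta,\alpha_j)\le0$ for $j\ne p$. As $(\beta,\beta)=2$, all these are equalities on the support of $\beta$. Hence $(\beta,\gamma_a)=1$ and $\beta-\gamma_a\in\Pi$ for $a<M$. So both words in (3.13) pass only through nonzero weights of $V(\theta)$. There are weight vectors with $f_jv_\nu=v_{\nu-\alpha_j}$ whenever $\nu$ and $\nu-\alpha_j$ are both nonzero weights [28, Ch. 5A]. This proves (3.13).

Now $E'_\beta=[x_{p,-1},Y]_{v_M}$, where $Y=[f_{i_{M-1}},\cdots[f_{i_2},f_p]_{v_2}\cdots]_{v_{M-1}}$. Therefore
$$E'_\beta|B\rangle_1=-v_MY\,x_{p,-1}|B\rangle_1.$$
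By the Serre relations and Lemma 3.2, the module generated from $f_0|B\rangle_1$ by $f_1,\dots,f_n$ is a quotient of $V(\theta)$. By (D1), $x_{p,-1}|B\rangle_1$ is the image of a vector of weight $-\alpha_p$.

A monomial of $Y$ whose leftmost letter is $f_j$, $j\neq p$, kills this vector, because $\beta-\alpha_j$ is not a weight. Only one monomial has leftmost letter $f_p$. Thus
$$E'_\beta|B\rangle_1=(-v_2)\cdots(-v_M)\,f_pf_{i_2}\cdots f_{i_{M-1}}\,x_{p,-1}|B\rangle_1 .$$
Together with (3.13), this gives (3.12). Q.E.D.

For admissible $r$, put $\lambda_0=2-\ell(\theta)$ and $X=\{i:0\le i\le n,\ \lambda_i=0\}$. Let $U_X$ be the quantum group with nodes $X$. We now write $|B\rangle=|B\rangle_r$.

**Lemma 3.4.**

(a) *We have $f_i|B\rangle=0$ for $i\in X\setminus\{0\}$. We have $e_i|B\rangle=0$ for $i\in X$, with the exception of $i=n$ in type $A_{2n}^{(2)}$.*

(b) *Outside type $A_{2n}^{(2)}$, for each $i\notin X$ there are $u_{ij}\in U_X^+$ with*
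$$f_it_i|B\rangle=\sum_{j\notin X}u_{ij}e_j|B\rangle .$$
*Each $u_{ij}e_j$ has the weight of $f_i$. If $i\ne0$, each of its monomials contains $e_0$.*

*Proof.* (a) For $i\in X\setminus\{0\}$, the operator $f_i$ commutes with $\Gamma$, so it kills $|B\rangle$. If also $(\alpha_i,\mu)=0$, integrability shows that $e_i$ kills each homogeneous component. The node $0$ is covered by Lemma 3.3.

(b) Let $i\ne0$. By (3.11) and Lemma 3.2,
$$\sum_lr_{i,l}x_{i,l}|B\rangle=\Gamma\sum_{l,l'}r_{i,l}r_{i,l'}x_{i,l-l'}|B\rangle_1=0 .$$
So $f_i|B\rangle$ is a combination of the vectors $x_{i,l}|B\rangle$ with $1\le l\le\lambda_i$.

The element $x_{i,l}\in U^0U^+$ has affine weight $l\delta-\alpha_i$. Since $\sum_{j\notin X}\theta_j\lambda_j=2$, all nonzero $\lambda_j$ are equal. Thus each monomial of $x_{i,l}$ has $l\sum_{j\notin X}\theta_j-1\le1$ letters outside $X$. Part (a) now gives the claim.

Let $i=0\notin X$. By (a) and the Serre relations, $f_0|B\rangle$ is the highest weight vector of a finite-dimensional irreducible $U_X$-module $W$. It suffices to find a nonzero weight vector of $W$ in some $U_X^+e_j|B\rangle$ with $j\notin X$.

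If $\lambda_0=2$, take $x_{p,-1}|B\rangle=-x_{p,1}|B\rangle$, for any $p\geq1$ with $(\alpha_p,\alpha_p)=2$. If $\lambda_0=\lambda_p=1$, then (3.11) and $e_p|B\rangle_1=0$ give the vector
$$e_p|B\rangle=-q^{-1}r_{p,1}\,x^+_{p,-1}|B\rangle.$$
These vectors lie in the required spaces by (D1). Their degree one components are nonzero multiples of $|\mp\alpha_p\rangle$. Q.E.D.

*Proof of Theorem 3.1.*

• *The lowest component.* By (3.4), (3.9) and (3.10),
$$\Psi_{\xi_-}(z)=e^{J(z)}\tau|B\rangle,\qquad J(z)=d_k\sum_{m>0}\frac{q^m}{m}h^*_{k,-m}(z^m+z^{-m}).$$
This vector is symmetric. For a weight vector $\xi$, relation (3.1) gives the following rule.

$(*)$ If $\Psi_\xi$ is symmetric and $x\in\{e_i,f_i\}$ kills $|B\rangle$, then $\Psi_{\xi x}$ is symmetric.

This proves (3.2) in case 1.

• *The matrices (2.2).* Here $\beta=2\varepsilon_p$ for $A_{2n}^{(2)}$, and $\beta=\varepsilon_{p-1}+\varepsilon_p$ in the usual coordinates for the other three series. Substitution in (3.8) shows that the stated $r$ are admissible.

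Apply $(*)$ with $f_1,\dots,f_{p-1}$. It shows that the $p$ lowest components are symmetric. Now apply $(*)$ to $\xi_-$ with $e_0$, and then with $e_j,f_j$ for $1\le j<p$. Since $e_0$ carries a factor $z$, each of the $p$ highest components becomes symmetric after multiplication by $z$. This gives the entries $1$ and $z^2$.

If the middle block is nonempty, define for $1\le j\le p$
$$Y_1=\Phi_-(z),\qquad Y_{j+1}=[Y_j,f_j]_q,\qquad Z_j=[Y_j,x_{j,-1}]_q .$$
By (3.1), $Y_{p+1}$ is the lowest component of the middle block. Relation (3.5) gives $Z_1=qz^{-1}[Y_1,f_1]_{q^{-1}}$. From (3.3) and (D2) we get $Z_j=q[Z_{j-1},f_j]_{q^{-1}}$. Hence
$$Y_{p+1}|B\rangle_1=(-q)^pf_p\cdots f_1Y_1|B\rangle_1,\qquad Z_p|B\rangle_1=q^{-p}z^{-1}\,Y_{p+1}|B\rangle_1 .$$

Let $\chi_1$ be the scalar factor of $|B\rangle_1$. Then $\Gamma^{-1}Y_{p+1}\Gamma=(\chi/\chi_1)(Y_{p+1}-sZ_p)$. Therefore
$$\chi^{-1}Y_{p+1}|B\rangle=(-q)^p(1-sq^{-p}z^{-1})\ \Gamma f_p\cdots f_1\,\chi_1^{-1}Y_1|B\rangle_1 .$$
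This is $1-sq^{-p}z^{-1}$ times a symmetric vector. By $(*)$ with $f_{p+1},\dots,f_n$, the same holds throughout the middle block. This proves (3.2) in case 2.

In type $A_{2n}^{(2)}$, cases 1 and 2 exhaust the admissible $r$, and these matrices solve (2.1) by [6]. We exclude this type from now on.

• *Construction of $\bar K_r$ in general.* Let $\operatorname{ad}(u)y=\sum u_{(1)}yS(u_{(2)})$. Put
$$b_i=f_it_i\quad(i\in X\setminus\{0\}),\qquad b_i=f_it_i-\sum_{j\notin X}\operatorname{ad}(u_{ij})e_j\quad(i\notin X).$$
By Lemma 3.4(a), $(\operatorname{ad}(u)e_j)|B\rangle=ue_j|B\rangle$ for $u\in U_X^+$. So each $b_i$ kills $|B\rangle$. Hence every $c$ in $\mathcal C=U^0U_X^++\sum_i\mathbb Cb_i$ acts on $|B\rangle$ by a scalar $\langle c\rangle$.

We have $\Delta\mathcal C\subset\mathcal C\otimes U$, because
$$\Delta(\operatorname{ad}(u)e_j)=\operatorname{ad}(u)e_j\otimes1+\sum u_{(1)}t_jS(u_{(3)})\otimes\operatorname{ad}(u_{(2)})e_j .$$
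Define $\sigma(c)=\sum\langle c_{(1)}\rangle S^{-1}(c_{(2)})$. The identity $c\otimes1=\sum(1\otimes S^{-1}(c_{(2)}))\Delta(c_{(1)})$ and the intertwining property of $\Phi$ give
$$c\,\Psi_\xi=\Psi_{\xi\sigma(c)}\qquad(c\in\mathcal C).\tag{3.14}$$
Thus $\Psi_\xi$ is symmetric for every $\xi=\xi_-\sigma(c_1)\cdots\sigma(c_m)$ with weight vectors $c_a\in\mathcal C$.

We show that these $\xi$ span $V^*\otimes\mathbb C(z)$. Take the elements of their span that are regular at $z=0$, and let $W_0\subset V^*$ be the space of their values there. On $V_z$, the operator $\sigma(b_i)$ is a nonzero multiple of $f_i$ plus terms of higher order in $z$. So $W_0$ is stable under $U^0$ and $f_1,\dots,f_n$. It is also stable under $f_0$ if $0\notin X$, and under $e_0$ if $0\in X$.

If $V$ is irreducible over $U_q(\mathfrak g)$, this gives $W_0=V^*$. Otherwise $W_0\supset V(\theta)^*$. Equality would contradict (I), so again $W_0=V^*$.

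Choose a basis among these $\xi$, and let $\Xi(z)$ be the matrix with these rows. Then $\Xi(z)\Psi(z)$ is symmetric. So (3.2) holds for the weight-preserving matrix
$$\bar K_r(z)=\Xi(z^{-1})^{-1}\,\Xi(z).$$

• *Uniqueness.* Suppose that $\Psi_{\xi(z)}(z)=0$, where $\xi(z)$ is regular and nonzero at $z=\infty$. In each degree $m$, take the coefficient of $z^m$ in $\Phi_{\xi(z)}(z)|B\rangle$. This gives $\Phi_{\xi(\infty)}|\Lambda\rangle=0$.

By (3.1), the space $\{\xi\in V^*:\Phi_\xi|\Lambda\rangle=0\}$ is stable under $U^0U^+$. It is proper because $\Phi\ne0$, so it is zero by (I). This contradiction shows that the components of $\Psi$ are linearly independent. Hence (3.2) determines $\bar K_r$, and $\bar K_r$ agrees with the matrices in cases 1 and 2.

• *Equation (2.1).* By independence and (3.14), the map $\bar K_r(z):V_z\to V_{1/z}$ intertwines $\mathcal D=\sigma(\mathcal C)+U^0$. If $0\in X$, it also intertwines $f_0$, since $e_0$ and $t_0$ determine $f_0$ on a finite-dimensional module. In that case we add $f_0$ to $\mathcal D$.

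We have $\Delta\sigma(c)=\sum S^{-1}(c_{(2)})\otimes\sigma(c_{(1)})$, so $\Delta\mathcal D\subset U\otimes\mathcal D$. Both sides of (2.1) are therefore $\mathcal D$-intertwiners
$$V_{z_1}\otimes V_{z_2}\to V_{1/z_1}\otimes V_{1/z_2}.$$
They agree on the one-dimensional highest weight space.

Replace $(z_1,z_2)$ by $(tz_1,tz_2)$ and let $t\to0$. The leading terms of elements of $\mathcal D$ include $f_0,\dots,f_n$. By (I), the highest weight space then generates the tensor product under $\mathcal D$ for generic $z_1,z_2$. So the two sides of (2.1) are equal. Q.E.D.

### 3.4 A lower state in type $A_{2n}^{(2)}$

Fix $1\le p\le n$ and $s=\epsilon\sqrt{-1}\,q^{n-p-1/2}$ with $\epsilon=\pm1$. Let $|B\rangle$ be the state of Theorem 3.1 with $r_p=1-su$. Put $N=2n+1$ and $\zeta=-q^N$.

**Theorem 3.5.** *Let $r'_p(u)=(1-u/s)^{-1}$ and $r'_i=1$ for $i\ne p$. Then*
$$|B'\rangle=e^{F(r')}\,|\mu+\varepsilon_1+\dots+\varepsilon_p\rangle$$
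*is a boundary state for the same matrix $\bar K_{p,s}$. Normalize $K$ so that $|B\rangle$ has eigenvalue $1$. Then $|B'\rangle$ has eigenvalue*
$$\mathcal T(z)=z^2\frac{\eta(z)}{\eta(z^{-1})},\qquad \eta(u)=\prod_{a=q^ps^{\pm1},\ \zeta q^{-p}s^{\pm1}}\frac{(\zeta au;\zeta^2)_\infty}{(au;\zeta^2)_\infty}.$$
*Moreover $\operatorname{Re}\mathcal T'(1)>0$. Hence the energy of $|B'\rangle$ has strictly smaller real part than that of $|B\rangle$.*

*Proof.*

• *Reduction to scalar integrals.* Attach the function $b(w)=1-s/w$ to $|B\rangle$, and $b(w)=w^{-1}r_p'(w^{-1})=(w-s^{-1})^{-1}$ to $|B'\rangle$. For $|B'\rangle$ take the scalar factor $\chi'(z)=z^{(\varpi,\mu)+c_0+1}\varphi_{r'}(z^{-1})$.

By (3.1), each component $\Phi_j(z)$ is an iterated $q$-commutator of $\Phi_-(z)$ with some $f_{i_1},\dots,f_{i_L}$. Normal ordering and (3.10) show that, for either state, $\Psi_j(z)$ is obtained by applying to that state the operator
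$$e^{J(z)}\oint\prod_{a}\frac{dw_a}{2\pi\sqrt{-1}\,w_a}\,W_j(z,w)\prod_{i_a=p}b(w_a)\ e^{-\sum_{a,m}h_{i_a,-m}(w_a^m+w_a^{-m})/m}\ \tau e^{-\alpha_{i_1}}\cdots e^{-\alpha_{i_L}}.$$
The contours are $|w_a|=|z|\gg1$, and the rational function $W_j$ is the same for both states.

Put $w_0=z$ and $i_0=0$. Apart from monomials, the denominator of $W_j$ has only the factors
$$\begin{aligned}&1-qw_a/w_{a'},\quad 1-q/(w_aw_{a'})&&(|i_a-i_{a'}|=1),\\&1+qw_a/w_{a'},\quad 1+q/(w_aw_{a'})&&(i_a=i_{a'}=n,\ a\ne a').\end{aligned}\tag{3.15}$$

Let $\mathcal S$ be the ring of polynomials in $y_a=w_a+w_a^{-1}$, $a\ge1$, that are symmetric in variables with equal $i_a$. It is spanned by the coefficients of the exponential under the integral. The operators $e^{J(z)}$ and $e^F$ are invertible and unchanged by $z\to z^{-1}$. So (3.2) is equivalent to the following statement: for all $j$ and all $Q\in\mathcal S$, the function
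$$I_j(z)=\oint\prod_a\frac{dw_a}{w_a}\,W_j(z,w)\,Q\prod_{i_a=p}b(w_a)$$
is rational and satisfies
$$\bar K_{p,s}(z)_j^j\,I_j(z)=I_j(z^{-1}).\tag{3.16}$$
By Theorem 3.1, this holds for $b(w)=1-s/w$.

• *Contours.* For $0\le i\le n$ put
$$\mathcal L_i=\{w:|w|=q^{\epsilon c_i\sin\arg w}\},\qquad c_i=(n-i)\Big(1-\frac1{2n}\Big).$$
These curves are invariant under $w\to w^{-1}$. Since $c_p>n-p-\frac12$, the point $s^{-1}$ lies inside $\mathcal L_p$.

Suppose that $w_a\in t\mathcal L_{i_a}$ for all $a\ge0$, with $t\ge1$. A zero in the first line of (3.15) forces $w_a$ and $w_{a'}$ to have equal or opposite arguments. It is then excluded by $|c_i-c_{i+1}|<1$. A zero in the second line is excluded because $\mathcal L_n$ is the unit circle.

The same holds when all $c_i$ are multiplied by a common factor in $[0,1]$. For large $t$ we may thus deform the circles into the curves $t\mathcal L_i$, and then decrease $t$ to $1$. For both choices of $b$, this continues $I_j$ holomorphically to a neighbourhood of the closed exterior of $\mathcal L_0$ in $\mathbb C$. On $\mathcal L_0$ it is given by integration over $w_a\in\mathcal L_{i_a}$.

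• *Approximation.* The ratio of the two functions $b$ is
$$\frac{1}{(w-s^{-1})(1-s/w)}=\frac1{y-s-s^{-1}},\qquad y=w+w^{-1}.$$
The image of $\mathcal L_p$ in the $y$-plane is a Jordan arc that avoids $s+s^{-1}$. By Runge's theorem, the ratio is a uniform limit of polynomials $\pi_m(y)$ on this arc.

Apply (3.16) for $|B\rangle$ to $Q\prod_{i_a=p}\pi_m(y_a)\in\mathcal S$, and let $m\to\infty$. We obtain (3.16) for $|B'\rangle$ on $\mathcal L_0$. This identity continues $I_j$ meromorphically to the Riemann sphere, so $I_j$ is rational. Thus $|B'\rangle$ is a boundary state.

• *The eigenvalue.* By (2.3) and (3.2),
$$\mathcal T(z)=\frac{\chi(z^{-1})\chi'(z)}{\chi(z)\chi'(z^{-1})}=z^2\frac{\eta(z)}{\eta(z^{-1})},\qquad \eta=\frac{\varphi_r}{\varphi_{r'}}.$$
The numbers $X_j=\tilde C_{1j}(m)$ solve $X_{j-1}+X_{j+1}=(q^m+q^{-m})X_j$, with $X_0=1$ and $X_{n+1}=(-1)^mX_n$. Solving this recursion and using (3.9), we find
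$$\log\eta(u)=\sum_{m>0}\frac{q^{pm}+(\zeta q^{-p})^m}{1+\zeta^m}\,(s^m+s^{-m})\frac{u^m}{m}.$$
This is the logarithm of the stated product.

• *The energy.* Differentiation gives
$$\tfrac12\mathcal T'(1)=1+\sum_a\sum_{l\ge0}(-1)^l\frac{\zeta^la}{1-\zeta^la}.$$
All $\zeta^la$ are purely imaginary. Put $\phi(x)=q^x/(1+q^x)$ and
$$G(x)=\tfrac12-\sum_{l\ge0}(-1)^l\big(\phi(x+2Nl)+\phi(2N-x+2Nl)\big).$$
Clearly $G(2N-x)=G(x)$. Telescoping gives $G(x)+G(-x)=1-\phi(x)-\phi(-x)=0$. Taking real parts in the formula for $\mathcal T'(1)$, we obtain
$$\tfrac12\operatorname{Re}\mathcal T'(1)=G(2n-1)-G(2n-1-4p).\tag{3.17}$$

The function $G$ is elliptic of order two, with periods $4N$ and $2\pi\sqrt{-1}/\log q$. So it takes the value $G(x)$ only at $x$ and $2N-x$, modulo periods. It is therefore injective on $[-N,N]$, where it is real and continuous. We have $G(0)=0$, and Jacobi's two-square identity gives
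$$G(N)=\tfrac12\Big(\sum_{m\in\mathbb Z}(-1)^mq^{Nm^2}\Big)^2>0 .$$
Hence $G$ is strictly increasing on $[-N,N]$. Since $-N\le2n-1-4p<2n-1<N$, the right side of (3.17) is positive. Q.E.D.

**The Izergin–Korepin model.** Let $n=p=1$, so that $s=\pm\sqrt{-1}\,q^{-1/2}$. Our bosons correspond to those of [9] by $h_{1,\pm m}=m\,q^{m/2\mp4m}a_{\pm m}/[m]_q$. The product $g_1(w^{-1})r_1(w^{-1})$ is the function $g_\pm(w)$ used there. Thus $|B\rangle$ is the state $|B\rangle_\pm$ of [9], once a factor $1/[m]_q$ missing from its printed quadratic term is restored.

The new state is
$$|B'\rangle=\exp\Big(\sum_{m>0}\frac{D'_mh_{1,-m}-\frac12h_{1,-m}^2}{m\,(1-(-q)^m+q^{2m})}\Big)|\Lambda_1\rangle,$$
$$D'_m=\begin{cases}s^{-m},&m\text{ odd},\\ s^{-m}+q^m-(-q)^{m/2}-1,&m\text{ even}.\end{cases}$$
By (3.17), the real part of its eigenvalue for $-T'(1)$ is lower by $2G(1)+2G(3)>0$. So $|B\rangle_\pm$ is an excited state for every $0<q<1$.
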